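\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{constr}[subsubsection]{Construction}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
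\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Regular spectral thickenings of singular schemes and stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how singular the classical truncation of a regular spectral scheme can be.
In characteristic $p$ we find that there is no restriction: every quasi-projective scheme over a field, and every quotient $[\Spec A/G]$ of finite type, is the truncation of a regular spectral scheme or stack.
The structure sheaf consists of connective $\E_\infty$-rings with finitely generated homotopy rings, and its higher homotopy can be made to vanish in any finite range.
In characteristic zero the truncation is always regular.

We also locate the transition between these two behaviours.
Over a discrete valuation ring of mixed characteristic and ramification index $e$, the truncations of all regular $\E_\infty$-algebras are smooth along all their sections if and only if $e<p$.
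\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a noetherian connective $\E_\infty$-ring.
It is called \emph{regular} if every finitely generated $\pi_0(R)$-module is perfect over $R$.
Equivalently, the weight structure on perfect $R$-modules has an adjacent t-structure \cite[Ex.~3.3.4]{Sos}.
The condition goes back to \cite{Bar} and \cite{BL}, where it is used to produce localization sequences in K-theory.
Barwick and Lawson call it almost regularity, and keep the word regular for the case in which the ring $\pi_0(R)$ is regular as well.
The basic examples $\mathrm{ku}$, $\mathrm{ko}$ and $\mathrm{tmf}$ have both properties.

A first question about this notion is what it says about $\pi_0(R)$.
For bounded $R$ the answer is known.
By theorems of J{\o}rgensen \cite{Jor}, Lurie \cite[Lem.~11.3.3.3]{SAG} and Sosnilo \cite[Thm.~2.2.1]{Sos}, a bounded regular $R$ is discrete, and so is a regular ring in the usual sense.
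Sosnilo proved a version for quotient stacks and conjectured one for weight-hearts; a corrected form of his conjecture was established by Burklund and Levy \cite{BuL}.
These results leave out the unbounded case, which by the same token contains every non-classical example.

We show that in characteristic $p$ \emph{every} singularity occurs.
Let $X$ be a quasi-projective scheme over a field of characteristic $p$, possibly reducible or non-reduced, and let $n\ge 0$.
We construct a regular spectral scheme $\fX$ with
\[
  \pi_0(\sO_\fX)=\sO_X,\qquad \pi_i(\sO_\fX)=0\quad\text{for }0<i\le n,
\]
such that $\pi_*(\sO_\fX)$ is an $\sO_X$-algebra of finite type (Theorem~\ref{main} and Corollary~\ref{cor:main}).
Thus the singularities of $X$ can be resolved without changing its underlying space and without giving up commutativity, by adding homotopy in arbitrarily high degrees.
The construction also applies to complete local rings, to simplicial commutative rings and to quotient stacks, and it works over any noetherian base of characteristic $p$.
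In particular the two notions of Barwick and Lawson differ as much as possible, and the discreteness theorems have no version in which the homotopy is only assumed to vanish in a long finite range.
It also follows that regular $\E_\infty$-rings can have non-zero negative K-theory (Remark~\ref{rem:K}).

In characteristic zero $\pi_0(R)$ is always regular.
This is an easy consequence of Hopf's theorem on finite-dimensional Hopf algebras, by an argument familiar from rational homotopy theory (Proposition~\ref{char0}; compare \cite{GHS}).
Our second main result concerns the intermediate case of a discrete valuation ring $O$ of mixed characteristic, with ramification index $e$.
If $e<p$, then for every regular $\E_\infty$-$O$-algebra $R$ the scheme $\Spec\pi_0(R)$ is formally smooth along each of its sections.
If $e\ge p$, this fails (Theorem~\ref{mixed}).
So for an arbitrary discrete valuation ring, regularity forces classical smoothness along sections exactly when the maximal ideal has divided powers (Corollary~\ref{cor:dvr}).

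Both main results are proved by passing to Hopf algebras.
The bar construction of a commutative dg algebra has divided powers, as Cartan showed \cite{Car}.
In characteristic $p$ it is therefore a union of finite Hopf subalgebras, and our thickenings come from the cobar constructions of these.
Similar subalgebras appear in \cite{KH}, and a related approximation of a group by its Frobenius kernels appears in \cite{ABM}.
Our proof of finite generation adapts Wilkerson's argument for finite graded Hopf algebras \cite{Wil} to dg Hopf algebras over a ring.
The obstruction for $e<p$ is a ramified form of Browder's theorem on infinite implications in H-spaces \cite{Bro}, which we prove using transfers and the d\'ecalage functor of \cite{BMS}.

Two questions remain open.
We approximate only those $\E_\infty$-$\F_p$-algebras that have strictly commutative dg models, and we do not know whether this restriction is needed.
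We also do not know whether a ring such as $\Z/p^2$ can be $\pi_0$ of a regular $\E_\infty$-ring.

\section{Regular ring spectra and Hopf algebras}

\subsection{Preliminaries}

\subsubsection{}
We use homological degrees.
Tensor products of module spectra and of complexes are derived.
A commutative dg algebra is graded-commutative with squares of odd elements equal to zero; we use the same letter for the $\E_\infty$-algebra that it determines.
A connective $\E_\infty$-ring $R$ is \emph{noetherian} if $\pi_0(R)$ is noetherian and each $\pi_i(R)$ is a finite $\pi_0(R)$-module.
Regular $\E_\infty$-rings are connective and noetherian by definition.
A spectral scheme or stack is regular if it has a smooth cover by spectra of regular $\E_\infty$-rings \cite[Def.~2.4.2]{Sos}.

\begin{defn}
An $\E_\infty$-algebra $R$ over $Q$ is \emph{homologically smooth} if $R$ is a perfect $R\otimes_QR$-module.
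\end{defn}

This property is preserved by base change in $Q$ and by passage to a direct factor of $R$.

\begin{lem}\label{smoothregular}
Let $Q$ be a regular noetherian ring and $R$ a connective, homologically smooth $\E_\infty$-$Q$-algebra.
If $\pi_*(R)$ is a finitely generated $Q$-algebra, then $R$ is regular.
\end{lem}

\begin{proof}
The hypothesis on $\pi_*(R)$ makes $R$ noetherian.
A finite $\pi_0(R)$-module $M$ is finite over a polynomial ring over $Q$.
That ring is regular, so $M$ has finite tor-amplitude over $Q$, and $R\otimes_QM$ has finite tor-amplitude over $R$.
By smoothness $M$ lies in the thick subcategory generated by $R\otimes_QM$.
Hence $M$ is almost perfect and of finite tor-amplitude over $R$, and such a module is perfect \cite[Prop.~7.2.4.23]{HA}.
\end{proof}

\subsection{Graded algebras}

\subsubsection{}
Fix a commutative ring $Q$.
In this section algebras and modules over $Q$ carry an auxiliary $\Z$-grading, which does not affect signs.
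We write $M(w)$ for the piece of \emph{weight} $w$; this has nothing to do with weight structures.
All modules are assumed to satisfy $M(w)=0$ for $w\ll0$.
A graded $\E_\infty$-$Q$-algebra $\Lambda$ is \emph{positive} if $\Lambda(w)=0$ for $w<0$ and $Q\to\Lambda(0)$ is an equivalence.
It then has a canonical map to $Q$.
We impose no connectivity condition.

\begin{lem}\label{nakayama}
Let $\Lambda$ be positive.
\begin{enumerate}
\item If $M$ is a $\Lambda$-module and $M\otimes_\Lambda Q$ is a perfect graded $Q$-module, then $M$ is perfect.
\item Let $A\to A'$ be a map of positive augmented $\Lambda$-algebras.
If $\Lambda\otimes_A\Lambda\to\Lambda\otimes_{A'}\Lambda$ is an equivalence, then so is $A\to A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $M\ne0$ and let $w$ be its lowest weight.
Then $M(w)=(M\otimes_\Lambda Q)(w)$ is non-zero and perfect over $Q$.
Replacing $M$ by the cofiber of $\Lambda\otimes_QM(w)\to M$ lowers by one the number of weights in which $M\otimes_\Lambda Q$ is non-zero.
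We conclude by induction on this number.

(ii) Let $\bar A$ and $\bar A'$ be the augmentation ideals.
Suppose that the cofiber $N$ of $\bar A\to\bar A'$ is non-zero, with lowest weight $w$.
The bar construction $\Lambda\otimes_A\Lambda$ has an exhaustive filtration with quotients $\bar A^{\otimes s}[s]$, and similarly for $A'$.
The cofiber of $\bar A^{\otimes s}\to\bar A'^{\otimes s}$ has weights at least $w+s-1$.
So the cofiber of the map of bar constructions is $N(w)[1]\ne0$ in weight $w$.
\end{proof}

\subsection{The cobar construction}

We recall the form of bar--cobar duality that we need, with a proof.

\begin{constr}\label{cobar}
Let $\Lambda$ be positive.
A \emph{Hopf algebra} over $\Lambda$ will mean a cogroup object $H$ in positive $\E_\infty$-$\Lambda$-algebras.
It is given by a cosimplicial algebra $H^\bullet$ with $H^m\simeq H^{\otimes_\Lambda m}$.
We set
\[
  C(H)=\Tot(H^\bullet).
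\]
This is a positive augmented $\E_\infty$-$\Lambda$-algebra.
The $m$-th normalized term $\bar H^{\otimes m}$ of $H^\bullet$ has weights at least $m$, so in each weight the totalization is a finite limit.
In particular it commutes with tensoring over $Q$.
A \emph{comodule} is a cosimplicial $H^\bullet$-module $M^\bullet$ such that $H^m\otimes_{H^l}M^l\to M^m$ is an equivalence for every $[l]\to[m]$.

For example, suppose that $\Lambda$ is discrete and that $H$ is a positive commutative dg Hopf algebra, in non-negative degrees, with projective terms.
Then the complex underlying $C(H)$ is the classical cobar complex $\bigoplus_{m\ge0}(\bar H[-1])^{\otimes m}$.
\end{constr}

\begin{prop}\label{koszul}
Let $H$ be a Hopf algebra over $\Lambda$.
\begin{enumerate}
\item For every comodule $M^\bullet$, the map $\Lambda\otimes_{C(H)}\Tot(M^\bullet)\to M^0$ is an equivalence.
\item The natural map of algebras $\Lambda\otimes_{C(H)}\Lambda\to H$ is an equivalence.
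\item If $H$ is a perfect $\Lambda$-module, then $C(H)$ is homologically smooth over $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Phi(M^\bullet)$ be the cofiber of the map; this is an exact functor of $M^\bullet$.
If $M^0$ has weights at least $w$, then so do all the $M^m$ and $\Phi(M^\bullet)$.
In that case the cosimplicial $Q$-module $M^\bullet(w)$ is constant, with value $V$ say, and the cofiber of $H^\bullet\otimes_QV\to M^\bullet$ is a comodule with weights at least $w+1$.
We have $\Phi(H^\bullet\otimes_QV)=0$ because $\Tot(H^\bullet\otimes_QV)\simeq C(H)\otimes_QV$.
Iterating, we see that the weights of $\Phi(M^\bullet)$ exceed every integer, so it is zero.

(ii) Since $H$ is a cogroup, $H^{\bullet+1}$ is a comodule.
It is split, with totalization $\Lambda$.
Now apply (i).

(iii) Write $C=C(H)$.
The algebra $C\otimes_\Lambda C$ is positive, and
$C\otimes_{C\otimes_\Lambda C}\Lambda\simeq\Lambda\otimes_C\Lambda\simeq H$.
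The claim follows from Lemma~\ref{nakayama}(i).
\end{proof}

\begin{exam}
The following classical Hopf algebra already shows the phenomenon studied in the next section.
Take $\Lambda=Q=\F_p$.
Let $H$ be generated by primitive exterior classes $a,a'$ of degree and weight $1$, and by a class $c$ of degree and weight $2$, with
\[
  c^p=0,\qquad \Delta c=c\otimes1+a\otimes a'+1\otimes c.
\]
In the Cartan--Eilenberg spectral sequence $[c]$ kills $[a|a']$, and what is left lies in even degrees.
One obtains
\[
  \pi_*C(H)=\F_p[x,y,b]/(xy),\qquad |x|=|y|=0,\quad |b|=2p-2.
\]
So $C(H)$ is a regular $\E_\infty$-ring whose $\pi_0$ is a node.
\end{exam}

\section{Positive characteristic}

\subsection{Regular thickenings}

Our goal in this section is the following result.

\begin{thm}\label{main}
Let $Y$ be a noetherian algebraic stack over $\F_p$ with affine diagonal.
Let $\sB$ be a commutative dg $\sO_Y$-algebra in non-negative degrees, each term of which is a vector bundle of finite rank.
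There is a sequence of connective quasi-coherent $\E_\infty$-$\sO_Y$-algebras
\[
  \sR_0\to\sR_1\to\sR_2\to\cdots\to\sB,
\]
functorial in $\sB$ and compatible with pullback in $Y$, with the following properties.
\begin{enumerate}
\item The map $\pi_i(\sR_n)\to\pi_i(\sB)$ is an isomorphism for $i\le n$.
\item For every $\Spec Q\to Y$ with $Q$ noetherian, the pullback of $\sR_n$ is homologically smooth over $Q$, and its homotopy ring is a finitely generated $Q$-algebra.
\item If $Y$ is regular, then the spectral stack $\Spec_Y(\sR_n)$ is regular.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $k$ be a field of characteristic $p$ and let $n\ge0$.
\begin{enumerate}
\item Every quasi-projective $k$-scheme is the $n$-truncation of a regular spectral $k$-scheme.
\item Every quotient $A$ of a regular noetherian $\F_p$-algebra $Q$ is $\tau_{\le n}R$ for a regular $\E_\infty$-$Q$-algebra $R$.
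This includes all complete noetherian local $\F_p$-algebras.
\item Let an affine group scheme $G$ of finite type over $k$ act on a $k$-algebra $A$ of finite type.
Then $G$ acts on a regular $\E_\infty$-$k$-algebra $R$ with $\tau_{\le n}R\simeq A$ equivariantly, and $[\Spec R/G]$ is regular.
\item Let $A$ be a noetherian simplicial commutative $k$-algebra with $\pi_0(A)$ of finite type.
There is a regular $\E_\infty$-$k$-algebra $R$ with a map $R\to A$ inducing $\tau_{\le n}R\simeq\tau_{\le n}A$.
\end{enumerate}
In each case the homotopy of the thickening is an algebra of finite type over its $\pi_0$.
\end{cor}

\begin{proof}
In the first three cases the given scheme or stack $X$ is closed in a regular $Y$ on which every coherent sheaf is a quotient of a vector bundle.
We take for $Y$ an open subscheme of a projective space, the scheme $\Spec Q$, and $[V/G]$ for a finite-dimensional representation $V$, respectively.
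Starting from $\sO_Y$, kill the ideal of $X$ and then the homology in degrees $1,2,\dots$ by adjoining exterior or symmetric algebras on vector bundles.
This is Tate's procedure, and it gives a resolution $\sB\to\sO_X$ to which Theorem~\ref{main} applies.

For (iv), choose a finitely generated polynomial ring $Q$ over $k$ and a map $Q\to A$ that is onto on $\pi_0$.
The normalized chain complex of $A$, with the shuffle product, is a commutative dg $Q$-algebra representing the $\E_\infty$-ring $A$.
Its homology modules are finite over $Q$, so the same procedure resolves it with finitely many generators in each positive degree.
\end{proof}

\begin{rem}\label{rem:K}
If $A$ is singular, then $R$ is necessarily unbounded, by the discreteness theorem recalled in the introduction.
In (ii), the category of perfect $R$-modules has a bounded weight structure with an adjacent t-structure, whose heart is the category of finite $A$-modules.
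The K-groups of a connective ring spectrum in degrees $\le0$ agree with those of its $\pi_0$ \cite[Thm.~9.53]{BGT}.
Taking $A=\F_p[x,y]/(xy(1-x-y))$, we obtain a regular $\E_\infty$-ring with $K_{-1}(R)=\Z$.
Thus the vanishing of $K_{-1}$ for bounded t-structures \cite{AGH} does not extend to adjacent t-structures, even for perfect modules over an $\E_\infty$-ring.
\end{rem}

\subsection{Finite subalgebras of the bar construction}

Fix an $\F_p$-algebra $Q$ and a commutative dg $Q$-algebra $B$ in non-negative degrees with each $B_i$ finite projective.
In general $B$ has no augmentation to $Q$.
We supply one by adjoining a second unit, and we add a parameter in order to get a grading.

\begin{constr}\label{bar}
Let $\Lambda=Q[\tau]$, with $\tau$ of degree $0$ and weight $1$.
Let $I=\tau B[\tau]$, a non-unital commutative dg $\Lambda$-algebra, and let $\tilde B=\Lambda\oplus I$ be its unitalization.
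As a module, $I$ is $\Lambda\otimes_QB$ with $B$ in weight $1$.
Setting $\tau=1$ gives the unitalization of the unital algebra $B$, so
\[
  \tilde B/(\tau-1)\cong Q\times B.
\]
Let
\[
  H_\infty=\bigoplus_{s\ge0}(I[1])^{\otimes_\Lambda s}
\]
be the bar construction of $\tilde B$.
With the shuffle product and the deconcatenation coproduct it is a positive commutative dg Hopf algebra over $\Lambda$, equal to $\Lambda$ in degree $0$.
For $j\ge0$ let $H_j\subset H_\infty$ be the $\Lambda$-subalgebra generated by the elements of homological degree at most $j$.
\end{constr}

\begin{lem}\label{finite}
For each integer $N\ge0$, the algebra $H_N$ is a dg Hopf subalgebra of $H_\infty$.
It is a finite projective $\Lambda$-module, and its formation commutes with base change in $Q$.

If $B_i$ is free for $i<N$, then after forgetting differentials the chain $H_0\subset\dots\subset H_N$ is obtained by extension of scalars from a chain $h_0\subset\dots\subset h_N$ of finite-dimensional connected Hopf algebras over $\F_p$.
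In these, every homogeneous element of positive degree has $p$-th power zero.
\end{lem}

\begin{proof}
The differential is a derivation that lowers degree, and the coproduct is an algebra map that preserves degree.
Hence both restrict to $H_N$.
An antipode exists by connectedness.

The remaining claims are local on $\Spec Q$, so assume that $B_{<N}=Q\otimes_{\F_p}V$ for a finite-dimensional graded vector space $V$.
Let $h$ be the shuffle algebra on $V[1]$.
Without differentials, $\Lambda\otimes_{\F_p}h$ is a Hopf subalgebra and a module summand of $H_\infty$, and it contains all elements of degree at most $N$.
For $j\le N$ we therefore have $H_j=\Lambda\otimes_{\F_p}h_j$, where $h_j\subset h$ is generated by the elements of degree at most $j$.

Let $u\in h$ be a non-empty word, of even degree if $p$ is odd.
Its $p$-th power is a sum indexed by the shuffles of $p$ copies of $u$.
Cyclic permutation of the copies acts freely on these shuffles and does not change the summands, so $u^p=0$.
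Taking $p$-th powers is additive on commuting elements, and for odd $p$ elements of odd degree square to zero.
So all homogeneous elements of positive degree have $p$-th power zero.
Thus $h_N$ is graded-commutative and generated by finitely many nilpotent elements, and is finite-dimensional.
\end{proof}

\begin{lem}\label{approx}
The algebras $C(H_j)$ are connective, and for $j\le l\le\infty$ the cofiber of $C(H_j)\to C(H_l)$ has homotopy only in degrees at least $j$.
There is a natural equivalence of $\E_\infty$-$\Lambda$-algebras $C(H_\infty)\simeq\tilde B$.
\end{lem}

\begin{proof}
The complexes $\bar H_l[-1]$ lie in non-negative degrees.
The inclusion $\bar H_j[-1]\subset\bar H_l[-1]$ is locally split as a map of graded modules, and is bijective in degrees less than $j$.
The same then holds for the cobar complexes, which proves the first sentence.

Let $E=\tilde B\otimes_\Lambda H_\infty$ be the one-sided bar construction, with its twisted differential.
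It is a commutative dg algebra with a multiplicative coaction of $H_\infty$, and the unit $\Lambda\to E$ is a quasi-isomorphism.
The coaction gives a cosimplicial commutative dg algebra $E\otimes H_\infty^{\otimes\bullet}$ and natural algebra maps
\[
  \tilde B\longrightarrow\Tot(E\otimes H_\infty^{\otimes\bullet})\longleftarrow C(H_\infty).
\]
The right map comes from a levelwise quasi-isomorphism.
Without its differential, $E$ is the cofree comodule on $\tilde B$.
So the augmented cosimplicial graded module $\tilde B\to E\otimes H_\infty^{\otimes\bullet}$ is split.
Its normalization has finitely many terms in each weight, and it follows that the left map is an equivalence too.
\end{proof}

\subsection{Finite generation}

The cobar complex of $H_N$ generally has infinite rank, even in degree zero.
So it is not yet clear that $C(H_N)$ is noetherian.

\begin{prop}\label{fg}
If $Q$ is noetherian, then $\pi_*C(H_N)$ is a finitely generated $Q$-algebra for every integer $N\ge0$.
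\end{prop}

\subsubsection{}\label{operations}
We use two known facts about the Dyer--Lashof operations on the homotopy of $\E_\infty$-$\F_p$-algebras.
These operations include $z\mapsto z^p$ on classes of even degree, and on all classes when $p=2$.

First, the forgetful functor from $\E_\infty$-$\F_p$-algebras to spectra lifts to modules over a ring spectrum whose homotopy contains the Dyer--Lashof operations \cite[Thms.~1.1 and 1.2]{GL}.
The operations therefore act naturally on the homotopy of the cofiber $R''/R'$ of any algebra map $R'\to R''$, compatibly with $R''\to R''/R'$.

Second, let $z$ be the Hopf algebra over $\F_p$ on one primitive generator $x$ of degree $j>0$, with $x^2=0$ if $j$ is odd and $x^p=0$ if $j$ is even.
Let $y=[x]\in\pi_{j-1}C(z)$.
If $j$ is odd or $p=2$, then $\pi_*C(z)=\F_p[y]$.
Otherwise $\pi_*C(z)$ is the tensor product of the exterior algebra on $y$ and the polynomial algebra on $\beta Q^{j/2}(y)$.
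In the usual indexing for the cohomology of Hopf algebras this class is written $\beta P^0(y)$; see \cite[\S11]{May} and \cite{Wil}.

\begin{proof}[Proof of Proposition~\ref{fg}]
The claim is local on $\Spec Q$, so we may assume that $B_i$ is free for $i<N$.
We prove it for $H_j$ by induction on $j\le N$, starting from $C(H_0)=\Lambda$.
Put $R'=C(H_{j-1})$ and $R''=C(H_j)$, and assume that $\pi_*(R')$ is finitely generated over $Q$, hence noetherian.
All elements below are homogeneous for both degree and weight.

\emph{Step 1: the fiber of $R'\to R''$.}
By the Milnor--Moore theorem \cite[Thm.~4.4]{MM}, $h_j$ is free over $h_{j-1}$.
The quotient Hopf algebra $z_j=h_j\otimes_{h_{j-1}}\F_p$ vanishes in degrees strictly between $0$ and $j$, and is generated in degree $j$.
A basis $x_1,\dots,x_m$ of its degree $j$ part therefore consists of primitives.
By Lemma~\ref{finite} there is a surjection onto $z_j$ from a tensor product of $m$ Hopf algebras of the kind described in \ref{operations}.
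The primitives of this tensor product are spanned by the $x_i$.
The surjection is thus injective on primitives, and so is an isomorphism.

Since $H_j$ is bounded below and free as a graded $H_{j-1}$-module, the derived tensor product $H_j\otimes_{H_{j-1}}\Lambda$ is $Z=\Lambda\otimes_{\F_p}z_j$.
Its differential vanishes on the generators, hence everywhere.
Let $F=C(Z)$.
We claim that the natural map
\[
  R''\otimes_{R'}\Lambda\longrightarrow F
\]
is an equivalence.
The functor $A\mapsto\Lambda\otimes_A\Lambda$ preserves pushouts of augmented algebras.
By Proposition~\ref{koszul}(ii) it takes this map to $H_j\otimes_{H_{j-1}}\Lambda\to Z$, and the claim follows from Lemma~\ref{nakayama}(ii).

By \ref{operations}, the ring $\pi_*(F)$ is finite free over a polynomial ring $\Lambda[\zeta_1,\dots,\zeta_m]$.
Here $\zeta_i$ has positive weight, and is either $y_i=[x_i]\in\pi_{j-1}(F)$ or $\beta Q^{j/2}(y_i)$.

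\emph{Step 2: lifting to the cofiber.}
Let $T$ be the image of
\[
  \pi_*(R''/R')\longrightarrow\pi_*(F/\Lambda)=\pi_*(F)/\Lambda.
\]
By Lemma~\ref{approx}, $R''/R'$ has homotopy only in degrees at least $j-1$.
We have $F/\Lambda\simeq(R''/R')\otimes_{R'}\Lambda$, and $\pi_0(R')\to\Lambda$ is onto.
So the displayed map is onto in degree $j-1$, and $T$ contains the $y_i$.
By \ref{operations}, $T$ is closed under Dyer--Lashof operations.
Hence it contains $\zeta_i^{p^r}$ for all $i$ and all $r\ge0$.

\emph{Step 3: lifting to $R''$.}
Fix $i$ and choose $e_r\in\pi_*(R''/R')$ lifting $\zeta_i^{p^r}$.
Let $\partial\colon\pi_*(R''/R')\to\pi_{*-1}(R')$ be the boundary map.
As $\pi_*(R')$ is noetherian, for some $r$ we have
\[
  \partial e_r=\sum_{s<r}(\partial e_s)\,c_s,\qquad c_s\in\pi_*(R').
\]
Then $e_r-\sum_{s<r}e_sc_s$ lifts to a class $v_i\in\pi_*(R'')$ of positive weight.
The image $\bar v_i$ of $v_i$ in $\pi_*(F)$ is a monic polynomial in $\zeta_i$ with coefficients in $\Lambda$.

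\emph{Step 4: conclusion.}
Let $K_0=R''$, and let $K_i$ be the cofiber of multiplication by $v_i$ on $K_{i-1}$.
The $\bar v_i$ are monic polynomials in distinct variables.
So the homotopy of $K_m\otimes_{R'}\Lambda$ is $\pi_*(F)/(\bar v_1,\dots,\bar v_m)$, which is finite free over $\Lambda$.
By Lemma~\ref{nakayama}(i), $K_m$ is perfect over $R'$, and so $\pi_*(K_m)$ is finite over $\pi_*(R')$.

Let $S\subset\pi_*(R'')$ be the subalgebra generated by the image of $\pi_*(R')$ and the $v_i$.
It is finitely generated over $Q$.
If $\pi_*(K_i)$ is finite over $S$, then so is its submodule $\pi_*(K_{i-1})/v_i$.
Since $v_i$ has positive weight and the weights are bounded below, $\pi_*(K_{i-1})$ is then finite over $S$.
By descending induction $\pi_*(R'')$ is finite over $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{The affine case}
Let $Q$ and $B$ be as above.
Forget the weights by taking the direct sum of the graded pieces, and set
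\[
  R_n^+=C(H_{n+2})\otimes_\Lambda\Lambda/(\tau-1).
\]
By Lemma~\ref{approx} this is a connective $\E_\infty$-$Q$-algebra with a map to $Q\times B$ whose cofiber has homotopy only in degrees at least $n+2$.
The map is therefore bijective on $\pi_i$ for $i\le n$.
Let $R_n$ be the direct factor of $R_n^+$ defined by the idempotent $(0,1)\in\pi_0(R_n^+)=Q\times\pi_0(B)$.
We obtain maps $R_n\to R_{n+1}\to B$ satisfying (i).

By Lemma~\ref{finite} and Proposition~\ref{koszul}(iii), $C(H_{n+2})$ is homologically smooth over $\Lambda$.
Hence $R_n^+$ and $R_n$ are homologically smooth over $Q$.
Multiplication by $\tau-1$ is injective on $\pi_*C(H_{n+2})$, as one sees by looking at the lowest weight of an element.
So $\pi_*(R_n)$ is a quotient ring of $\pi_*C(H_{n+2})$.
For noetherian $Q$, Proposition~\ref{fg} now gives (ii).

\subsubsection{The general case}
Every step in the construction of $R_n\to B$ is functorial in the pair $(Q,B)$.
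By Lemma~\ref{finite} and Construction~\ref{cobar}, every step commutes with arbitrary base change in $Q$.
Applying the construction to the pullbacks of $\sB$ along all maps $\Spec Q\to Y$ therefore defines quasi-coherent algebras $\sR_n$ satisfying (i) and (ii).
If $Y$ is regular, choose a smooth cover $\Spec Q\to Y$.
Its pullback $\Spec R_n\to\Spec_Y(\sR_n)$ is a smooth cover, and $R_n$ is regular by Lemma~\ref{smoothregular}.
This proves (iii).
\qed

\section{Characteristic zero and mixed characteristic}

\subsection{Points of characteristic zero}

\subsubsection{}\label{lowdegree}
Let $R$ be a connective $\E_\infty$-ring, let $A=\pi_0(R)$, and let $L$ be a discrete $A$-algebra.
The cofiber of $R\to A$ has homotopy only in degrees at least $2$.
The same then holds for the fiber of $L\otimes_RA\to L$, and for the fiber of $L\otimes_RL\to L\otimes_AL$.
So the ring map $\pi_*(L\otimes_RL)\to\Tor^A_*(L,L)$ is bijective in degrees $0$ and $1$, and onto in degree $2$.

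\begin{prop}\label{char0}
Let $R$ be a regular $\E_\infty$-ring and $\fp$ a prime of $A=\pi_0(R)$ whose residue field $\kappa$ has characteristic zero.
Then $A_\fp$ is regular.
\end{prop}

\begin{proof}
Since $A/\fp$ is perfect over $R$, the ring $\pi_*(\kappa\otimes_R\kappa)=\pi_*(\kappa\otimes_RA/\fp)$ is finite-dimensional over $\kappa$.
It is a connected graded-commutative Hopf algebra.
By Hopf's theorem it is an exterior algebra on classes of odd degree, so its degree $2$ part is spanned by products of classes of degree $1$.
By \ref{lowdegree} the same holds for $\Tor^A_*(\kappa,\kappa)$.
Thus $\dim\Tor_2^A(\kappa,\kappa)\le\binom d2$, where $d$ is the embedding dimension of $A_\fp$.

For any noetherian local ring this dimension equals $\binom d2$ plus the dimension of the first Koszul homology on a minimal set of generators of the maximal ideal.
That homology vanishes only for regular rings \cite[\S2.3]{BH}.
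\end{proof}

Together with Corollary~\ref{cor:main}(ii) this gives a complete answer in equal characteristic.

\begin{cor}
A complete noetherian local ring containing a field is $\pi_0$ of a regular $\E_\infty$-ring if and only if it is regular or has positive characteristic.
\end{cor}

\subsection{Sections over a discrete valuation ring}

Let $O$ be a discrete valuation ring with uniformizer $\varpi$ and residue field $k$.
We say that a noetherian $O$-algebra $A$ is \emph{smooth along its sections} if, for every $O$-algebra map $A\to O$, the completion of $A$ at the kernel is a power series ring over $O$.

\begin{thm}\label{mixed}
Let $O$ have mixed characteristic $(0,p)$, and write $pO=\varpi^eO$.
\begin{enumerate}
\item If $e<p$, then $\pi_0(R)$ is smooth along its sections for every regular $\E_\infty$-$O$-algebra $R$.
\item If $e\ge p$, there is a regular $\E_\infty$-$O$-algebra $R$ with
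\[
  \pi_*(R)=O[t,b]/(\varpi t),\qquad |t|=0,\quad|b|=2p-2.
\]
\end{enumerate}
\end{thm}

For instance, neither the group ring $\Z_p[C_p]$ nor $\Z_p[x,y]/(xy-p^2)$ is $\pi_0$ of a regular $\E_\infty$-$\Z_p$-algebra, although both have smooth generic fiber.

\begin{cor}\label{cor:dvr}
For any discrete valuation ring $O$ the following are equivalent.
\begin{enumerate}
\item For every regular $\E_\infty$-$O$-algebra $R$, the ring $\pi_0(R)$ is smooth along its sections.
\item The maximal ideal of $O$ admits divided powers.
\end{enumerate}
\end{cor}

\begin{proof}
In mixed characteristic, (ii) holds exactly when $e\le p-1$, so this case is Theorem~\ref{mixed}.
If $k$ has characteristic zero, both conditions hold: $\pi_0(R)$ is regular by Proposition~\ref{char0}, so every section is a regular embedding.
If $O$ has characteristic $p$, both fail: $\varpi^p\ne0$, and Corollary~\ref{cor:main}(ii) applies to $O[t]/(\varpi t)$.
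\end{proof}

\subsection{Powers of primitive torsion classes}

In this subsection $O$ has mixed characteristic and $e<p$.
Tensor products are taken over $O$, and the cyclic group $C_p$ acts on $p$-th tensor powers by permuting the factors.
The bound on $e$ enters only through the next lemma.

\begin{lem}\label{norm}
The image of $p$ under the unit map $O\to\pi_0\big((k^{\otimes p})^{hC_p}\big)$ is non-zero.
\end{lem}

\begin{proof}
We show that the kernel lies in the ideal $(p\varpi,\varpi^p)$, which does not contain $p$.
For $a\in O$ let $K(a)$ be the $p$-th tensor power of the complex $O\xrightarrow{a}O$ in degrees $1$ and $0$.
Thus $K(\varpi)\simeq k^{\otimes p}$.
The terms $K_j$ do not depend on $a$.
We have $K_0=O$, and $K_j$ is free over $O[C_p]$ for $0<j<p$.
Let $L(a)=K(a)/K_0$.
The kernel in question is the image of the boundary map
\[
  \delta\colon\pi_1\big(L(\varpi)^{hC_p}\big)\to O.
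\]

Let $L'(a)\subset L(a)$ be the subcomplex in degrees $1,\dots,p-1$.
Its terms are free, so its homotopy fixed points are its strict invariants.
These have no $\pi_0$, and their $\pi_1$ is generated by the sum of the standard basis of $K_1$.
For every $a$ we get an exact sequence
\[
  \pi_1\big(L'(a)^{hC_p}\big)\to\pi_1\big(L(a)^{hC_p}\big)\to\pi_1\big(K_p[p]^{hC_p}\big)\to0.
\]
Multiplication by $\varpi^{p-j}$ in degree $j$ is an equivariant chain map $K(1)\to K(\varpi)$, and it is the identity on $K_p$.
So $\pi_1(L(\varpi)^{hC_p})$ is generated by classes coming from $L'(\varpi)$ and classes coming from $L(1)$.
The map $\delta$ sends the former into $p\varpi O$ and the latter into $\varpi^pO$.
\end{proof}

\subsubsection{}
By a \emph{bialgebra} we mean an associative algebra object $U$ in the $\infty$-category of $\E_\infty$-coalgebras in perfect $O$-modules.
A class $D\in\pi_*(U)$ is \emph{primitive} if $\Delta D=D\otimes1+1\otimes D$ in $\pi_*(U\otimes U)$.

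\begin{lem}\label{power}
Let $U$ be a bialgebra, let $n>0$, and let $D\in\pi_{-2n}(U)$ be primitive.
If $\varpi D=0$ and $D\notin\varpi\,\pi_{-2n}(U)$, then $D^p\ne0$.
\end{lem}

\begin{proof}
The functor $P(M)=(M^{\otimes p})^{hC_p}$ is lax monoidal.
The $p$-fold coproduct of $U$ lifts to a map $\psi\colon U\to P(U)$.
Since the product of $U$ is a map of $\E_\infty$-coalgebras, $\psi$ is multiplicative on homotopy groups.

Let $\res$ and $\tr$ be the restriction and the transfer between $\pi_*P(U)$ and $\pi_*(U^{\otimes p})$.
Let $D_i\in\pi_{-2n}(U^{\otimes p})$ be the class with $D$ in the $i$-th factor and $1$ in the others.
Put
\[
  T=\tr(D_1),\qquad\theta=\psi(D)-T.
\]
As $D$ is primitive, $\res\psi(D)=\sum D_i=\res T$, so $\res\theta=0$.
The projection formula gives $T\theta=\theta T=0$, and then
\[
  \psi(D^p)=T^p+\theta^p=\tr\Big(D_1\big(\textstyle\sum_i D_i\big)^{p-1}\Big)+\theta^p.
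\]

A perfect $O$-module is the sum of its shifted homotopy groups.
So there is a map of modules $g\colon U\to k[-2n]$ with $g(D)=1$.
Since the shift is even, $P(k[-2n])\simeq P(k)[-2np]$.
We compute the images of the two summands above in $\pi_0P(k)$.

Because $\res\theta=0$, the class $\theta$ lifts to the homotopy fixed points of $\tau_{\ge-2n+1}(U^{\otimes p})$.
Hence $\theta^p$ lifts to those of $\tau_{\ge-2np+p}(U^{\otimes p})$, and its image lifts to $(\tau_{\ge p}(k^{\otimes p}))^{hC_p}$.
But $k^{\otimes p}$ has homotopy only in degrees $0,\dots,p-1$.
So $\theta^p$ maps to zero.

For degree reasons $g(D^j)=0$ when $j\ne1$.
Thus $g^{\otimes p}$ kills every monomial of $D_1(\sum D_i)^{p-1}$ except $D_1\cdots D_p$, whose coefficient is $(p-1)!$.
The first summand therefore maps to $(p-1)!\cdot\tr(1)$.
We have $\tr(1)=p$, since this holds already in $\pi_0(O^{hC_p})=O$.
By Lemma~\ref{norm} the image of $\psi(D^p)$ is non-zero.
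\end{proof}

\subsubsection{}\label{decalage}
The class $D^p$ may be divisible by $\varpi$, so Lemma~\ref{power} cannot be iterated as it stands.
To repair this we use the d\'ecalage functor $L\eta_f$, for $0\ne f\in O$.
Over a valuation ring it is symmetric monoidal \cite[Prop.~6.8]{BMS}, and there are natural isomorphisms
\[
  \pi_i(L\eta_fM)\cong\pi_i(M)/\{x: fx=0\},
\]
compatible with external products \cite[Lem.~6.4 and Prop.~6.7]{BMS}.
The functor and its monoidal structure are defined on bounded complexes of finite free modules and respect quasi-isomorphisms.
So $L\eta_f$ is a symmetric monoidal endofunctor of the $\infty$-category of perfect $O$-modules, and it takes bialgebras to bialgebras.

\begin{prop}\label{browder}
A bialgebra $U$ has no non-zero primitive class of negative even degree that is killed by $\varpi$.
\end{prop}

\begin{proof}
Suppose that $s\in\pi_{-2n}(U)$ is such a class.
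Write $s=fD$, where $f=\varpi^r$ and $r\ge0$ is as large as possible.
Let $\bar D$ be the class of $D$ in the homotopy of $U'=L\eta_fU$.

Both $\varpi D$ and $\Delta D-D\otimes1-1\otimes D$ are killed by $f$.
So $\bar D$ is primitive and $\varpi\bar D=0$.
If $\bar D$ were divisible by $\varpi$, then $s$ would be divisible by $\varpi^{r+1}$.
Lemma~\ref{power} therefore shows that $\bar D^p\ne0$.
This class is killed by $\varpi$, and it is primitive by the binomial formula, since $p\bar D=0$.

We have obtained a class of the same kind in degree $-2np$, in a bialgebra whose homotopy groups are quotients of those of $U$.
Repeating the argument gives $\pi_{-2np^j}(U)\ne0$ for all $j$.
This is impossible, because $U$ is perfect.
\end{proof}

\subsection{Proof of Theorem~\ref{mixed}}

\subsubsection{The case $e<p$}
Let $A=\pi_0(R)$ and let $J$ be the kernel of a section $A\to O$.
The section makes $R$ an augmented $\E_\infty$-$O$-algebra.
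Its suspension $H=O\otimes_RO$ is a cogroup object in $\E_\infty$-$O$-algebras, and it is perfect over $O$ because $R$ is regular.
So the dual $U$ of $H$ is a bialgebra.

Write $H=O\oplus\bar H$ and $U=O\oplus\bar U$.
By \ref{lowdegree}, $\bar H$ has homotopy only in positive degrees, and $\pi_1(\bar H)=J/J^2$.
Suppose that $J/J^2$ has torsion.
Then $\Ext^1_O(J/J^2,O)\subset\pi_{-2}(\bar U)$ contains a class $s\ne0$ with $\varpi s=0$.
The class $\Delta s-s\otimes1-1\otimes s$ is a torsion element of
\[
  \pi_{-2}(\bar U\otimes\bar U)=\Hom_O\big(\pi_2(\bar H\otimes\bar H),O\big).
\]
This module is torsion-free, so $s$ is primitive.
That contradicts Proposition~\ref{browder}.

Hence $J/J^2$ is free over $O$.
The prime $J$ has residue characteristic zero, so $A_J$ is regular by Proposition~\ref{char0}.
The surjection $\Sym_O(J/J^2)\to\bigoplus_m J^m/J^{m+1}$ therefore becomes bijective after inverting $\varpi$.
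Its source is torsion-free, so it is bijective.
It follows that the $J$-adic completion of $A$ is a power series ring over $O$.

\subsubsection{The case $e\ge p$}
Put $c=p/\varpi^p\in O$.
Consider the following two commutative and cocommutative Hopf algebras in degree zero.
The first is $S=O[s]$, with $s$ primitive of weight $1$.
The second is $W=O[u,v]$, with $u$ primitive of weight $1$, with $v$ of weight $p$, and with
\[
  \Delta v=v\otimes1+1\otimes v+c\sum_{0<i<p}\frac1p\binom pi\,u^i\otimes u^{p-i}.
\]
This is the group of Witt vectors of length two with its cocycle rescaled.
Since $c\varpi^p=p$, the formulas $u\mapsto\varpi s$ and $v\mapsto s^p$ define a map of Hopf algebras $W\to S$.
Let $N=S\otimes_WO$.
As a module, $N$ is the cofiber of multiplication by $\varpi s$ on $O[s]/(s^p)$.
So it is perfect over $O$, and $N(1)\simeq k$.

We compute $N$, and the other relative tensor products below, by two-sided bar constructions.
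They are then simplicial commutative and cocommutative Hopf algebras, perfect over $O$ in each weight.
For such an object $M$ put $\Sigma M=O\otimes_MO$, and define $M^\vee$ by letting $M^\vee(w)$ be the dual of $M(w)$.
Then $M^\vee$ is the totalization of a cosimplicial commutative Hopf algebra.
It is a Hopf algebra in the sense of Construction~\ref{cobar}, with $\Lambda=Q=O$, and $C(M^\vee)=(\Sigma M)^\vee$.
Set
\[
  \tilde R=C(N^\vee)=(\Sigma N)^\vee.
\]
By Proposition~\ref{koszul}(iii), $\tilde R$ is homologically smooth over $O$.
It remains to compute its homotopy.

Suppose that $M=\Sym(V)$ as an algebra, with $V$ finite free.
Then $\Sigma^2M$ is the derived symmetric algebra on $V[2]$.
Its homotopy is the divided power algebra on $V$, with $V$ in degree $2$ \cite[I.4.3.2.1]{Ill}.
By the Eckmann--Hilton argument, the coproduct that $\Sigma^2M$ inherits from $M$ agrees up to homotopy with its coproduct as a suspension, and the latter is induced by the diagonal of $V$.
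Hence $\pi_*(\Sigma^2M)^\vee$ is the symmetric algebra on the dual of $V$.
For $E_0=(\Sigma^2S)^\vee$ and $E=(\Sigma^2W)^\vee$ this gives
\[
  \pi_*(E_0)=O[f],\qquad\pi_*(E)=O[t,b],
\]
where $f,t,b$ have degree $-2$ and weights $1,1,p$.

We have $\Sigma N\simeq\Sigma S\otimes_{\Sigma W}O$, and so $\Sigma N\otimes_{\Sigma S}O\simeq\Sigma^2W$.
Dualize the bar construction that computes this last tensor product.
The result is a cosimplicial algebra and a comodule over $(\Sigma S)^\vee$, with zeroth term $\tilde R$ and totalization $E$.
Proposition~\ref{koszul}(i) gives an equivalence of algebras
\[
  \tilde R\simeq O\otimes_{E_0}E.
\]
In weight $1$ we have $\tilde R(1)\simeq k[-2]$, so $f$ maps to a unit multiple of $\varpi t$.
This is a non-zero-divisor, and thus $\pi_*(\tilde R)=O[t,b]/(\varpi t)$.

Finally, shifting the piece of weight $w$ by $[2w]$ is a symmetric monoidal autoequivalence of graded complexes of $O$-modules.
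Apply it to $\tilde R$ and forget the weights.
We obtain a homologically smooth $\E_\infty$-$O$-algebra $R$ with the same homotopy ring, in which now $|t|=0$ and $|b|=2p-2$.
It is regular by Lemma~\ref{smoothregular}.
\qed

\end{document}
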